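\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\sT}{\mathsf T}
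\newcommand{\dd}{\mathrm d}\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}
\title[Interacting BTM from arbitrary initial data]{Hydrodynamic limits of interacting Bouchaud trap models from arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the hydrodynamic behavior of the partial exclusion process among heavy-tailed traps on $\Z^d$ for arbitrary initial distributions. In dimension $d\ge2$, the relevant observable is the particle density resolved according to the relaxation time $\tau$ of the traps. Together with the frequency field, it converges pathwise, in almost every environment, to the solution of the memoryless system
\[
\tau\,\partial_tu_t=\rho_t-u_t\ ,\qquad \int_0^\infty\partial_tu_t\ m(\dd\tau)=\sigma\Delta\rho_t\ ,\qquad m(\dd\tau)\propto\tau^{-\beta}\dd\tau\ .
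\]
Convergence of this observable at time zero is necessary and sufficient for a law of large numbers for the frequency field. The fractional kinetics equation, derived by Chiarini, Floreani and Sau from local equilibrium, arises exactly when $u_0$ does not depend on $\tau$. We also find the time scale on which the density field starts to move, and the limits of both fields on all longer scales. In $d=1$, we obtain the FIN equation from arbitrary initial data.
\end{abstract}
\maketitle

\section{Introduction}
A hydrodynamic limit (HL) for an interacting particle system (IPS) is usually a propagation statement: if an empirical field converges at time zero, then it converges at later times to the solution of an evolution equation \cite{KL}. For the simple symmetric exclusion process, nothing else is required of the initial distribution. When the limit equation has memory, a statement of this form cannot be expected, because the particle system can be restarted at any time and the equation cannot. Some macroscopic information must then be missing from the field. In this article we identify that information for a system of interacting trap models, and prove the HL under a necessary and sufficient condition on the initial data.

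\subsection{IPS in random environment}
By self-duality, the HL of a symmetric exclusion process in a random environment reduces to a homogenization problem for one particle. This idea goes back to \cite{Na}, and it yields the heat equation for large classes of environments \cite{Fa,FRS}. Chiarini, Floreani and Sau \cite{CFS} applied it to a partial exclusion process whose sites have heavy-tailed capacities, and obtained a time-fractional equation. We study their model.

\subsection{Model}
Let $\alpha=(\alpha_x)_{x\in\Z^d}$ be i.i.d.\ with values in $\N=\{1,2,\dots\}$ and law $\Q$. We assume throughout that
\begin{equation}\label{eq:tail}
u\longmapsto\Q(\alpha_0>u)\quad\text{is regularly varying with index }-\beta\ ,\quad\beta\in(0,1)\ .
\end{equation}
Fix $a\ge0$ and set $c_{xy}:=(\alpha_x\alpha_y)^a\ge1$ for neighbors $x\sim y$. The process $(\eta_t)_{t\ge0}$ lives on $\Xi:=\prod_x\{0,\dots,\alpha_x\}$ and has generator
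\[
\mathcal L\varphi(\eta)=\sum_x\sum_{y\sim x}c_{xy}\,\frac{\eta(x)}{\alpha_x}\Big(1-\frac{\eta(y)}{\alpha_y}\Big)\big(\varphi(\eta-\delta_x+\delta_y)-\varphi(\eta)\big)\ .
\]
A single particle performs the Bouchaud trap model ${\rm BTM}(a)$. Choose a function $b$ with $u\,\Q(\alpha_0>b(u))\to1$ as $u\to\infty$; it is regularly varying with index $1/\beta$. The \emph{frequency field} and the \emph{density field} are
\[
\cZ^n(\eta):=\frac1{n^d}\sum_x\frac{\eta(x)}{\alpha_x}\,\delta_{x/n}\ ,\qquad
\cX^n(\eta):=\frac1{b(n^d)}\sum_x\eta(x)\,\delta_{x/n}\ .
\]
The measures $\cW^n:=\cX^n(\alpha)$ converge in law to $\cW=\sum_iv_i\delta_{x_i}$, where $(x_i,v_i)_i$ is a Poisson process with intensity $\dd x\,\beta v^{-1-\beta}\dd v$.

\subsection{Summary of main results}
The main theorem of \cite{CFS} assumes $\Q(\alpha_0>u)\sim u^{-\beta}$, $a\in[0,1]$, and the initial law
\begin{equation}\label{eq:loceq}
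\textstyle\bigotimes_x{\rm Bin}(\alpha_x,\rho_0(x/n))\ ,\qquad\rho_0:\R^d\to[0,1]\ \text{uniformly continuous}\ .
\end{equation}
It concerns one fixed time $t\theta_n$, where $\theta_n$ is the time a particle needs to travel a distance $n$. For $d\ge2$, it states that $\cZ^n$ converges to the solution of the fractional kinetics equation (FKE), while $\cX^n$ stays frozen at $\rho_0\cW$. For $d=1$, both fields follow the Fontes--Isopi--Newman (FIN) diffusion. We strengthen this theorem in three directions.

First, for $d\ge2$, we treat \emph{all} initial distributions (Theorem \ref{th:main}). We introduce a third field, the \emph{trap field}, which records how the particles are distributed among the traps that relax in a time of order $\theta_n$. It is always tight, and its limits evolve autonomously. The frequency field satisfies a law of large numbers at all positive times if and only if the trap field satisfies one at time zero. The convergence is quenched and locally uniform in time, and we characterize the initial data that lead to the FKE. The initial limits of $\cZ^n$ and $\cX^n$ do not determine the evolution (Remark \ref{rem:example}).

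Second, we treat all longer time scales (Theorem \ref{th:long}). For pure power tails, the density field is frozen up to times of order $n^{d/\beta}$ if $d\ge3$, and $n^{2/\beta}\log n$ if $d=2$. On that scale its atoms relax exponentially, at explicit random rates. Corollary \ref{cor:table} lists the five resulting regimes for the initial law \eqref{eq:loceq}.

Third, for $d=1$, we prove a pathwise HL assuming only that the density field converges at time zero, jointly with the environment (Theorem \ref{th:one}).

All results hold under \eqref{eq:tail} and for every $a\ge0$. We do not obtain rates of convergence or fluctuations.

\subsection{Comparison with the literature}
The closest work is \cite{CFS}. Remark 3.3 there notes that \eqref{eq:loceq} may be replaced by laws with essentially the same mean and variance. Such laws still lead to the FKE.

Scaling limits of one ${\rm BTM}$ are due to \cite{FIN,BAC05} for $d=1$ and to \cite{BAC07,BC,Ce} for $d\ge2$. They describe the position of the walk in the weak topology. Arbitrary initial data require instead a description of its law in total variation, and we obtain one by an energy argument. The only scaling limit of a walk that we import is the invariance principle of Barlow and Deuschel \cite{BD}. Our constant $\gamma$ in \eqref{eq:m} agrees with those found in \cite{BAC07} for $a=0$ and by Mourrat \cite{Mo} for $d\ge5$. The time scale on which $\cX^n$ moves is the one on which Jara, Landim and Teixeira \cite{JLT} obtained the $K$-process for one ${\rm BTM}(0)$ on the torus. That paper also contains the HL for independent particles in $d=1$.

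Systems like our limit are known in hydrology as multirate mass transfer models \cite{HG}. Perthame and Tang \cite{PT} derive the FKE from deterministic kinetic equations with an internal variable, for suitably prepared data. The way in which sparse traps act through their capacities is that of the ``strange term'' of Cioranescu and Murat \cite{CM}.

\subsection{Organization of the paper}
The results are stated in \S\ref{sec:results} and proved in \S\ref{sec:proofs}. Appendix \ref{app:env} contains the estimates on the environment, and Appendix \ref{app:pde} solves the limit system.

\section{Main results}\label{sec:results}
Spaces of locally finite measures carry the vague topology, $\langle\nu|f\rangle:=\int f\,\dd\nu$, and $\Rightarrow$ denotes convergence in law. We write $|\cdot|$ for the supremum norm, and $\cC_c^+$ for the non-negative continuous functions with compact support. The letter $\Lambda$ denotes a compact cube in $\R^d$, and $n\Lambda$ the set of $x\in\Z^d$ with $x/n\in\Lambda$. Until Theorem \ref{th:one}, we assume $d\ge2$.

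\subsection{BTM and its scales}
Let
\[
Lv(x):=\sum_{y\sim x}c_{xy}(v(y)-v(x))\ ,\qquad\cE(v):=\sum_{\{x,y\}:\,x\sim y}c_{xy}(v(x)-v(y))^2\ .
\]
Let $Y$ be the walk with generator $L$, and $\bP_x$ its quenched law. The ${\rm BTM}(a)$ is the walk $X$ with generator $\alpha^{-1}L$. It is the time change of $Y$ by the inverse of the clock $t\mapsto\int_0^t\alpha_{Y_{t'}}\dd t'$.

\begin{proposition}[{\cite[Thm.\ 6.1]{BD}, \cite[\S9]{BC}}]\label{pr:QIP}
There is a constant $\sigma\in(0,\infty)$ such that, for $\Q$-a.e.\ $\alpha$, the walk $Y$ does not explode and $(Y_{n^2t}/n)_{t\ge0}$ converges in law under $\bP_0$ to the Brownian motion $B$ with generator $\sigma\Delta$.
\end{proposition}

The tail of $\alpha_0$ and the value of $a$ play no role here. The theorem in \cite{BD} covers stationary, ergodic and lattice-symmetric conductances bounded below. It requires a stretched exponential tail for the scale beyond which the first-passage metric with edge lengths of order $c_{xy}^{-1/2}$ is comparable to the Euclidean one. This holds for any i.i.d.\ weights. Indeed, the probability that some self-avoiding path of $j$ sites from the origin contains $j/4$ weights larger than $K$ is at most $(4d)^j\,\Q(\alpha_0>K)^{j/4}$.

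Set $\ell_n:=\log(1+n)$ if $d=2$, $\ell_n:=1$ if $d\ge3$, and
\[
h_n:=b(n^2/\ell_n)\ ,\qquad\theta_n:=\ell_nh_n\ ,\qquad\Theta_n:=\ell_n\,b(n^d)\ .
\]
For $b(u)=u^{1/\beta}$, $\theta_n$ is the scale of \cite{CFS}. Note that $\theta_n=o(\Theta_n)$. The \emph{relaxation time} of a site $x$, in units of $\theta_n$, is
\[
\tau^n_x:=\frac{g_x\,\alpha_x}{h_n}\ ,\qquad\text{where}\quad g_x:=\begin{cases}\int_0^\infty\bP_x(Y_t=x)\,\dd t&\text{if }d\ge3\ ,\\ 1/(2\pi\sigma)&\text{if }d=2\ .\end{cases}
\]
Let $g_*$ be the monotone limit of $g_0$ as $\alpha_0\uparrow\infty$, the other weights being fixed. It is bounded, and $1/g_*$ has all moments (Appendix \ref{app:env}). It is deterministic if $d=2$ or $a=0$. Define
\begin{equation}\label{eq:m}
m(\dd\tau):=\beta\,\E_\Q[g_*^{\beta-1}]\,\tau^{-\beta}\dd\tau\ ,\qquad\gamma:=\frac{\pi\beta}{\sin\pi\beta}\,\E_\Q[g_*^{\beta-1}]\ ,
\end{equation}
so that $\int_0^\infty\frac{\lambda}{1+\lambda\tau}\,m(\dd\tau)=\gamma\lambda^\beta$ for $\lambda>0$.

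\subsection{The limit system}
A \emph{profile} is a measurable function $u_0:\R^d\times(0,\infty)\to[0,1]$. We identify it with the measure $u_0(x,\tau)\,\dd x\,m(\dd\tau)$. The limit system is
\begin{equation}\label{eq:system}
\tau\,\partial_tu_t(x,\tau)=\rho_t(x)-u_t(x,\tau)\ ,\qquad\int_0^\infty\partial_tu_t(x,\tau)\,m(\dd\tau)=\sigma\Delta\rho_t(x)\ .
\end{equation}
By a solution we mean a bounded continuous function $\rho$ on $(0,\infty)\times\R^d$, together with
\begin{equation}\label{eq:duhamel}
u_t(x,\tau):=e^{-t/\tau}u_0(x,\tau)+\int_0^t\tau^{-1}e^{-(t-t')/\tau}\rho_{t'}(x)\,\dd t'\ ,
\end{equation}
such that $\int(u_t-u_0)\,\dd m=\sigma\Delta\int_0^t\rho_{t'}\dd t'$ as distributions on $\R^d$, for every $t>0$.

\begin{proposition}\label{pr:pde}
For every profile $u_0$, \eqref{eq:system} has a unique solution $\rho=\rho[u_0]$. Moreover:
\begin{enumerate}
\item[(i)] $\rho[u_0]$ is linear in $u_0$, takes values in $[0,1]$, and satisfies $\rho_{t'}[u_t]=\rho_{t+t'}[u_0]$. If $u_0^K\downarrow0$ as $K\to\infty$, then $\rho[u_0^K]\downarrow0$ locally uniformly.
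\item[(ii)] $\rho[u_0]$ determines $u_0$ almost everywhere.
\item[(iii)] If $u_0(x,\tau)=\rho_0(x)$, then $\rho_t=\cP_t\rho_0$, the solution of the FKE $\partial_t^\beta\rho_t=(\sigma/\gamma)\Delta\rho_t$ with Caputo derivative and initial datum $\rho_0$.
\end{enumerate}
\end{proposition}

\subsection{Interacting particle system}
We use the stirring construction of \cite[App.\ A]{CFS}. Site $x$ has $\alpha_x$ slots, each holding at most one particle. Each pair of slots at neighboring sites $x,y$ exchanges its contents at rate $c_{xy}/(\alpha_x\alpha_y)$. The construction only requires that $X$ does not explode. With $P^n_tu(x):=\bE_x[u(X_{t\theta_n})]$, it gives the duality relation
\begin{equation}\label{eq:dual}
\E_\eta[\eta_{t\theta_n}(x)]=\alpha_x\,P^n_t(\eta/\alpha)(x)\ .
\end{equation}

\subsection{Hydrodynamic limit}
The \emph{trap field} is the measure on $\R^d\times(0,\infty)$ given by
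\[
\cY^n(\eta):=\frac1{n^{d-2}\theta_n}\sum_x\eta(x)\,\delta_{(x/n,\,\tau^n_x)}\ .
\]
We write $\cY^n_t$, $\cZ^n_t$, $\cX^n_t$ for the three fields evaluated at $\eta_{t\theta_n}$. Convergence of processes is meant in the Skorokhod topology. All limits are continuous in time, so this amounts to locally uniform convergence.

\begin{theorem}[Hydrodynamic limit]\label{th:main}
Let $d\ge2$. For $\Q$-a.e.\ $\alpha$, the following holds for every sequence of initial distributions on $\Xi$.
\begin{enumerate}
\item[(i)] The sequence $(\cY^n_0)_n$ is tight, and its limit points are (possibly random) profiles. Every profile is the limit for some choice of initial configurations.
\item[(ii)] If $\cY^n_0\Rightarrow u_0$, possibly along a subsequence, then, jointly and along that subsequence,
\[
(\cY^n_t)_{t\ge0}\Rightarrow(u_t)_{t\ge0}\qquad\text{and}\qquad(\cZ^n_t)_{t>0}\Rightarrow(\rho_t\,\Leb)_{t>0}\ ,
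\]
where $(u,\rho)$ solves \eqref{eq:system}.
\item[(iii)] Conversely, if $\cZ^n_t$ converges in probability to a deterministic measure for every $t>0$, then $\cY^n_0$ converges in probability to a deterministic profile.
\end{enumerate}
In particular, for measurable $\rho_0:\R^d\to[0,1]$,
\[
\cZ^n_t\Rightarrow\cP_t\rho_0\,\Leb\ \text{ for all }t>0\qquad\text{if and only if}\qquad\cY^n_0\Rightarrow\rho_0(x)\,\dd x\,m(\dd\tau)\ .
\]
\end{theorem}

\begin{remark}\label{rem:example}
Fill the sites with $h_n/K_n\le\alpha_x\le K_nh_n$ and leave the others empty, where $K_n\to\infty$ slowly. Then $\cZ^n_0\to0$ and $\cX^n_0\to0$ in probability, as for the empty configuration. However, $u_0\equiv1$ by Lemma \ref{le:env}, so $\cZ^n_t\Rightarrow\Leb$ for every $t>0$. Thus the HL is false in its usual form, and $t=0$ cannot be included in the second limit of (ii).
\end{remark}

For longer times we keep observing a window of size $n$, and write time as $t\theta_M$ with $M\gg n$. In the next theorem, probabilities include the environment, and $\eta_0$ may be random and may depend on $n$ and $\alpha$.

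\begin{theorem}[Longer time scales]\label{th:long}
Let $d\ge2$ and $f\in\cC_c^+$.
\begin{enumerate}
\item[(i)] If $\vartheta_n=o(\Theta_n)$, then $\sup_{t\le\vartheta_n}|\langle\cX^n(\eta_t)-\cX^n(\eta_0)|f\rangle|\to0$ in probability, for all initial data.
\item[(ii)] Let $M=M_n\in\N$ satisfy $M/n\to\infty$. Suppose that $\cY^M(\eta_0)$ converges in probability to a deterministic profile $u_0$. Set $\rho:=\rho[u_0]$ and
\[
\bar\eta_t(x):=e^{-t/\tau}\eta_0(x)+\alpha_x\int_0^t\tau^{-1}e^{-(t-t')/\tau}\rho_{t'}(0)\,\dd t'\ ,\qquad\tau=\tau^M_x\ .
\]
Then, for $t=t_n$ in a compact set $I\subset(0,\infty)$, in probability,
\[
\langle\cZ^n(\eta_{t\theta_M})-\rho_t(0)\,\Leb\,|f\rangle\to0\qquad\text{and}\qquad\langle\cX^n(\eta_{t\theta_M})-\cX^n(\bar\eta_t)|f\rangle\to0\ .
\]
If $M$ grows at most polynomially in $n$, the suprema over $t\in I$ of the absolute values also vanish in probability.
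\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:table}
Let $d\ge2$ and start from \eqref{eq:loceq}. For $\Q$-a.e.\ $\alpha$, we have $(\cZ^n_t)_{t\ge0}\Rightarrow(\cP_t\rho_0\,\Leb)_{t\ge0}$, time zero included. The limits in law at a time $\vartheta_n$ are as follows, where $t>0$.
\begin{center}
\begin{tabular}{lll}
\toprule
time&limit of $\cZ^n(\eta_{\vartheta_n})$&limit of $\cX^n(\eta_{\vartheta_n})$\\
\midrule
$\vartheta_n\ll\theta_n$&$\rho_0\,\Leb$&$\rho_0\cW$\\
$\vartheta_n\sim t\theta_n$&$\cP_t\rho_0\,\Leb$&$\rho_0\cW$\\
$\theta_n\ll\vartheta_n\ll\Theta_n$&$\bar\rho\,\Leb$&$\rho_0\cW$\\
$\vartheta_n\sim t\Theta_n$&$\bar\rho\,\Leb$&$\sum_iv_i\big(\bar\rho+(\rho_0(x_i)-\bar\rho)\,e^{-t/(g_iv_i)}\big)\delta_{x_i}$\\
$\vartheta_n\gg\Theta_n$&$\bar\rho\,\Leb$&$\bar\rho\,\cW$\\
\bottomrule
\end{tabular}
\end{center}
In the last three rows we assume that the averages of $\rho_0$ over large centered Euclidean balls converge to a constant $\bar\rho$. The $g_i$ are i.i.d.\ copies of $g_*$, independent of $\cW$.
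\end{corollary}

For $d=1$, set $\theta_n:=n\,b(n)$ and $\sigma:=\E_\Q[\alpha_0^{-a}]^{-2}$. Let $\cP^\cW_t$ be the semigroup of the FIN diffusion, with generator $\sigma\frac{\partial}{\partial\cW}\frac{\partial}{\partial x}$. Since $\cX^n_0\le\cW^n$, the hypothesis of the next theorem always holds along subsequences.

\begin{theorem}[Dimension one]\label{th:one}
Let $d=1$. Suppose that $(\cW^n,\cX^n_0)\Rightarrow(\cW,u_0\cW)$, for a possibly random measurable $u_0:\R\to[0,1]$. Then, jointly, with $\rho_t:=\cP^\cW_tu_0$,
\[
(\cX^n_t)_{t\ge0}\Rightarrow(\rho_t\cW)_{t\ge0}\qquad\text{and}\qquad(\cZ^n_t)_{t>0}\Rightarrow(\rho_t\,\Leb)_{t>0}\ .
\]
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}
We split each field into its mean, given by \eqref{eq:dual}, and a noise term. There are four parts.

\smallskip\noindent\textbf{Part I.} The noise vanishes, uniformly in time and in the initial configuration.

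\smallskip\noindent\textbf{Part II(a).} For $d\ge2$, the means converge on the scale $\theta_n$.

\smallskip\noindent\textbf{Part II(b).} For $d\ge2$, the means converge on longer scales.

\smallskip\noindent\textbf{Part II(c).} For $d=1$, the means converge.

\smallskip
Functions on $\Z^d$ are identified with step functions on $\R^d$ of mesh $1/n$, and we set $(f,v)_n:=n^{-d}\sum_xf(x)v(x)$. Constants never depend on $n$. All statements remain valid along subsequences.

\subsection{Part I: the noise}
\begin{lemma}\label{le:noise}
Fix $\alpha$, and suppose that the slots are initially occupied independently. Let $\omega\ge0$ be a nonzero, finitely supported function on $\Z^d$. Let $\Gamma$ be the total conductance of the edges touching its support, and set
\[
F_t:=\sum_x\omega(x)\big(\eta_t(x)-\E[\eta_t(x)]\big)\ ,\qquad\Sigma:=\sum_x\alpha_x\,\omega(x)^2\ .
\]
Then, for $\eps\ge\sqrt\Sigma$ and a universal constant $C$,
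\[
\P(|F_t|>\eps)\le2e^{-2\eps^2/\Sigma}\ ,\qquad\P\Big(\sup_{t\le T}|F_t|>3\eps\Big)\le C(1+T\Gamma)\,e^{-\eps/\sqrt\Sigma}\ .
\]
\end{lemma}
\begin{proof}
Let $\chi_t(p)\in\{0,1\}$ be the occupation of the slot $p$. By duality and Liggett's comparison inequality \cite[Ch.\ VIII, Prop.\ 1.7]{Li}, for every finite set $A$ of slots,
\[
\E\Big[\prod_{p\in A}\chi_t(p)\Big]\le\prod_{p\in A}\E[\chi_t(p)]\ ,
\]
and the same holds for $1-\chi_t$. (Apply the inequality in a finite box, and let the box grow, using non-explosion.) Now write $e^{z\chi}=1+(e^z-1)\chi$ for $z\ge0$ and expand the products. The exponential moments of $\pm F_t$ are then at most those for independent slots, and Hoeffding's argument gives the first bound.

For the second, cut $[0,T]$ into intervals of length $1/\Gamma$. In each of them, the number of exchanges touching the support of $\omega$ is Poisson with mean one. Each exchange changes $\sum\omega\eta$ by at most $\max\omega\le\sqrt\Sigma$. Hence, within one interval, the mean varies by at most $\eps$, and $\sum\omega\eta$ varies by more than $\eps$ with probability at most $Ce^{-\eps/\sqrt\Sigma}$. A union bound concludes the proof.
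\end{proof}

The lemma covers deterministic configurations and the law \eqref{eq:loceq}. For the fields $\cZ^n,\cY^n,\cX^n$ tested against a function in $\cC_c^+$, the quantity $\Sigma$ is at most $Cn^{-d}$, $C/(n^{d-2}\theta_n)$ and $C\,\cW^n(\Lambda)/b(n^d)$, respectively; the second bound uses Lemma \ref{le:env}(a) below. By Borel--Cantelli, $\Gamma$ is $\Q$-a.s.\ at most polynomial in $n$. We may therefore replace the fields by their means at any single time, and uniformly over time intervals of polynomial length.

\subsection{Part II(a): proof of Theorem \ref{th:main}}
\subsubsection{The environment}
Let $B(y,R):=\{z:|z-y|<R\}$ and $S(y,R):=\{z:|z-y|=R\}$. Let $G_{y,R}$ be the Green function of $Y$ killed outside $B(y,R)$. Then $r_R(y):=G_{y,R}(y,y)$ is the effective resistance from $y$ to the complement of the box, and $G_{y,R}(y,\cdot)\le r_R(y)$.

Let $\tilde n$ be the smallest power of $2$ with $\tilde n\ge n$, and set
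\[
N=N_n:=n^{d-2}\ell_n\ ,\qquad\xi_n:=(\tilde n^2/\ell_{\tilde n})^{1/d}\ ,\qquad q_y:=\ell_n/r_{\sqrt{\xi_n}}(y)\ .
\]
A box of side $n$ contains about $N$ sites of depth of order $h_n$. Their spacing is about $\xi_n$, and $N\xi_n^d\asymp n^d$. Since $c_{xy}\ge1$, Rayleigh's monotonicity principle gives
\begin{equation}\label{eq:rayleigh}
r_R(y)\le C\ell_n\quad(R\le2\xi_n)\ ,\qquad g_y\le C\ ,\qquad1+1/g_y\le Cq_y\ .
\end{equation}
For $\delta>0$, we call \emph{traps} the elements of $\cT_n^\delta:=\{y\in n\Lambda:\alpha_y>\delta h_n\}$. Given $\eps\in\{1,\frac12,\frac13,\dots\}$, put $s:=\lfloor\eps\xi_n\rfloor$. A trap $y$ is \emph{good} if
\[
\alpha_z\le\delta h_n\ \text{ for }0<|z-y|\le2s\ ,\qquad\text{and}\qquad|r_R(y)/\ell_n-g_y|\le\eps\ \text{ for }s/2\le R\le s\ .
\]
The following lemma is proved in Appendix \ref{app:env}.

\begin{lemma}\label{le:env}
For $\Q$-a.e.\ $\alpha$, the following holds for all $\Lambda,\delta,\eps$ and $\lambda>0$, with $C$ independent of these parameters.
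\begin{enumerate}
\item[(a)] $\frac\lambda{1+\lambda\tau}\cY^n(\alpha)\to\frac\lambda{1+\lambda\tau}\,\dd x\,m(\dd\tau)$ weakly, as finite measures on $\Lambda\times(0,\infty)$.
\item[(b)] $\limsup_nN^{-1}\sum_{y\in n\Lambda\setminus\cT_n^\delta}\alpha_y/h_n\le C\delta^{1-\beta}\,\Leb(\Lambda)$.
\item[(c)] $\limsup_nN^{-1}\sum_{y\in\cT_n^\delta}q_y^2\le C\delta^{-\beta}\,\Leb(\Lambda)$.
\item[(d)] $\limsup_nN^{-1}\#\{y\in\cT_n^\delta\text{ not good}\}\le C\eps^d\delta^{-2\beta}\,\Leb(\Lambda)$.
\end{enumerate}
\end{lemma}

We also use Proposition \ref{pr:QIP} averaged over the starting point, as in \cite{CFS2}. Consider the Prokhorov distance between the laws of $(Y_{n^2\cdot}-x)/n$ under $\bP_x$ and of $B$. Its average over $x\in n\Lambda$ vanishes $\Q$-a.s.: apply the ergodic theorem to its supremum over $n\ge j$, and let $j\to\infty$. For $k>0$, let $\zeta$ be an independent exponential time with mean $n^2/k$. It follows that, for $\varphi\in\cC_c^+$ and $K>0$,
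\begin{gather}
(k-n^2L)^{-1}\varphi\longrightarrow(k-\sigma\Delta)^{-1}\varphi\quad\text{in }L^2_{\rm loc}\ ,\label{eq:Q1}\\
\limsup_n\frac1{n^d}\sum_{x\in n\Lambda}\bP_x\Big(\sup_{t\le\zeta}|Y_t-x|\ge Kn\Big)\le\frac{C\,\Leb(\Lambda)}{kK^2}\ .\label{eq:Q2}
\end{gather}
For the rest of this subsection we fix an environment with all these properties.

\subsubsection{The resolvent at a trap}
The next lemma is a discrete form of the Courant--Lebesgue argument. It uses no upper bound on the conductances.

\begin{lemma}\label{le:shell}
Let $e_s:=1$ if $d=2$ and $e_s:=s^{-1}\log s$ if $d\ge3$. For every function $v$, number $\bar v$, site $y$ and integer $s\ge4$, there is an integer $R\in[s/2,s]$ such that
\[
\max_{S(y,R)}|v-\bar v|^2\le Ce_s\sum_{x\sim z}(v(x)-v(z))^2+Cs^{-d}\sum_x(v(x)-\bar v)^2\ ,
\]
where both sums run over sites in $B(y,s+1)$, and $C=C(d)$.
\end{lemma}
\begin{proof}
There are at least $s/2$ disjoint shells $S(y,R)$ with $R\in[s/2,s]$. One of them carries at most a fraction $6/s$ of each of the two sums. It has at least $s^{d-1}/C$ sites, so at one of them $|v-\bar v|^2$ is bounded by the second term.

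With unit conductances, the resistance within the shell between any two of its sites is at most $Cse_s$. For $d=2$ this is clear. For $d\ge3$, the two sites are joined by a bounded chain of planar squares of side $2R$ lying in the shell, and resistances in such a square are $O(\log R)$. Hence the squared oscillation of $v$ on the shell is bounded by the first term.
\end{proof}

Fix $k>0$ and $\lambda\ge0$. Let $f_n:\Z^d\to[0,1]$ be supported, after rescaling, in a fixed cube. Put $V_x:=\lambda\alpha_x/\theta_n$, so that $\ell_nV_xg_x=\lambda\tau_x$ with $\tau_x:=\tau^n_x$. Let $\sT$ be the lifetime of $Y$ killed at rate $V$. For $\lambda>0$, the time change gives
\begin{equation}\label{eq:laplace}
\bE_x[u(Y_\sT)]=\int_0^\infty\lambda e^{-\lambda t}P^n_tu(x)\,\dd t\ .
\end{equation}
Our main objects are
\[
w_n:=(k+n^2V-n^2L)^{-1}f_n=k^{-1}\bE_\cdot[f_n(Y_\zeta);\,\zeta<\sT]\ ,\qquad\nu_n:=\frac1N\sum_y\ell_nV_y\,w_n(y)\,\delta_{y/n}\ .
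\]
By symmetry, if $Y$ starts from the measure $n^{-d}f_n$, then $\nu_n$ is the distribution of $Y_\sT/n$ on $\{\sT<\zeta\}$. The complementary event has mass $k(w_n,1)_n$. By \eqref{eq:Q2}, $(\nu_n)_n$ is tight. The extra killing at time $\zeta$ provides the a priori bounds
\begin{equation}\label{eq:apriori}
0\le w_n\le1/k\ ,\qquad n^{2-d}\Big(\cE(w_n)+\sum_xV_xw_n(x)^2\Big)\le(f_n,w_n)_n\le C/k\ .
\end{equation}

Let $H_{y,R}$ denote the average under the exit distribution from $B(y,R)$ of the walk started at $y$. Green's formula reads
\begin{multline}\label{eq:green}
(1+V_yr_R(y))\,w_n(y)=H_{y,R}w_n+n^{-2}\sum_zG_{y,R}(y,z)(f_n-kw_n)(z)\\-\sum_{z\ne y}G_{y,R}(y,z)V_zw_n(z)\ .
\end{multline}
Take $R=\sqrt{\xi_n}$, drop the last sum, and use $\xi_n^d\le Cn^2/\ell_n$. This gives
\begin{equation}\label{eq:flux}
\ell_nV_y\,w_n(y)\le Cq_y\qquad\text{for all }y\ .
\end{equation}
Finally, set $p_n(y):=\bP_y(\sT<\zeta,\ Y_\sT=y)$.

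\begin{lemma}\label{le:trap}
Suppose that $w_n\to\bar w$ in $L^2_{\rm loc}$, with $\bar w$ continuous. Then, for all $\Lambda$ and $\delta$,
\[
\frac1N\sum_{y\in\cT_n^\delta}\big|(1+\lambda\tau_y)w_n(y)-\bar w(y/n)\big|\to0\ ,\qquad
\frac1N\sum_{y\in\cT_n^\delta}\Big(\frac{\lambda\tau_y}{1+\lambda\tau_y}-p_n(y)\Big)_+\to0\ .
\]
\end{lemma}
\begin{proof}
Fix $\eps$. Consider any family of sites $y\in n\Lambda$ for which the boxes $B(y,s+1)$ are disjoint. Apply Lemma \ref{le:shell} in each box, with $v=w_n$ and $\bar v=\bar w(y/n)$. We obtain radii $R_y$ such that $A_y:=\max_{S(y,R_y)}|w_n-\bar w(y/n)|$ satisfies
\begin{equation}\label{eq:shells}
\frac1N\sum_yA_y^2\le C\,\frac{e_s}{\ell_n}+C\eps^{-d}\big(\|w_n-\bar w\|^2_{L^2(\Lambda')}+o(1)\big)\longrightarrow0\ .
\end{equation}
Here $\Lambda'$ is a slightly larger cube. We used \eqref{eq:apriori}, the relation $Ns^d\asymp\eps^dn^d$, and the continuity of $\bar w$.

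The good traps form such a family. Put
\[
A'_y:=\ell_nn^{-2}s^d+\ell_n\sum_{z\in B(y,s)\setminus\{y\}}V_z\ .
\]
By Lemma \ref{le:env}(b) and (c), $\limsup_nN^{-1}\sum_{y\text{ good}}A'_y\le C\eps^d\delta^{-\beta}+C\delta^{1-\beta}$.

Let $y$ be good. By \eqref{eq:green} with $R=R_y$, and by \eqref{eq:rayleigh} and \eqref{eq:flux}, the first summand in the lemma is at most $A_y+CA'_y+C\eps q_y$. For the second summand, the function $v:=\bP_\cdot(\sT<\zeta,Y_\sT=y)$ takes values in $[0,1]$ and solves $(kn^{-2}+V-L)v=V_y\one_{\{y\}}$. Green's formula in $B(y,s)$ gives
\[
(1+V_yr_s(y))\,p_n(y)\ge V_yr_s(y)-CA'_y\ .
\]
Since $\big|\frac{zr}{1+zr}-\frac{zg}{1+zg}\big|\le|r-g|/g$ for $z\ge0$ and $r,g>0$, the second summand is at most $CA'_y+C\eps q_y$.

For every trap, both summands are at most $Cq_y$. By Cauchy--Schwarz and Lemma \ref{le:env}(c) and (d), the traps that are not good contribute at most $C_\delta\eps^{d/2}$ in the limit. Letting $n\to\infty$ and then $\eps\to0$, we find that both upper limits are at most $C\delta^{1-\beta}$, with $C$ independent of $\delta$. They can only increase when $\delta$ decreases, so they vanish.
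\end{proof}

\begin{proposition}\label{pr:resolvent}
Let $\lambda>0$ and $f_n\to f$ weakly in $L^2$. Then
\begin{equation}\label{eq:wlimit}
w_n\to\bar w:=(k+\gamma\lambda^\beta-\sigma\Delta)^{-1}f\ \text{ in }L^2_{\rm loc}\ ,\qquad k(w_n,1)_n\to\frac{k}{k+\gamma\lambda^\beta}\int f\ .
\end{equation}
Moreover, if $u^n:\Z^d\to[0,1]$ and $\cY^n(\alpha u^n)\to u_0$, then
\begin{equation}\label{eq:nulimit}
\langle\nu_n|u^n\rangle\longrightarrow\iint\frac{\lambda}{1+\lambda\tau}\,\bar w(x)\,u_0(x,\tau)\,m(\dd\tau)\,\dd x\ .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:apriori}, $c_{xy}\ge1$ and Rellich's theorem, we may pass to a subsequence along which $w_n\to\bar w$ in $L^2_{\rm loc}$ and $\nu_n\to\nu$ weakly, for some $\bar w$ and $\nu$. By \eqref{eq:flux} and Lemma \ref{le:env}(b) and (c) with $\delta=1$, we have $\limsup_n\nu_n(\Lambda)\le C\,\Leb(\Lambda)$ for every cube. Hence $\nu$ has a bounded density.

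\smallskip\noindent\emph{The equation for $\bar w$.}
Let $\varphi\in\cC_c^+$ with $\varphi\le1$. Set $\psi_n:=(k-n^2L)^{-1}\varphi$ and $\psi:=(k-\sigma\Delta)^{-1}\varphi$. The resolvent identity gives
\[
(\varphi,w_n)_n+\langle\nu_n|\psi_n\rangle=(\psi_n,f_n)_n\ .
\]
We claim that $\int|\psi_n-\psi|\,\dd\nu_n\to0$. By tightness it suffices to integrate over a cube. The sites that are not traps contribute $O(\delta^{1-\beta})$. By \eqref{eq:Q1}, Lemma \ref{le:trap} with $\lambda=0$ applies to $\psi_n$. So the traps contribute $o(1)$, by \eqref{eq:flux}, Cauchy--Schwarz and Lemma \ref{le:env}(c). This proves the claim. Passing to the limit, we get $\bar w=(k-\sigma\Delta)^{-1}(f-\nu)$. In particular, $\bar w$ is continuous.

\smallskip\noindent\emph{Identification of $\nu$.}
Lemma \ref{le:trap} now applies to $w_n$. We deduce the total variation estimate
\begin{equation}\label{eq:TV}
\frac1N\sum_{y\in n\Lambda}\ell_nV_y\,\Big|w_n(y)-\frac{\bar w(y/n)}{1+\lambda\tau_y}\Big|\longrightarrow0\ .
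\end{equation}
Indeed, the sites that are not traps again contribute $O(\delta^{1-\beta})$. For a trap, use \eqref{eq:flux} and $\ell_nV_y/(1+\lambda\tau_y)\le1/g_y\le Cq_y$. The summand is then at most
\[
Cq_y\big(1\wedge|(1+\lambda\tau_y)w_n(y)-\bar w(y/n)|\big)\ ,
\]
and Cauchy--Schwarz applies.

By \eqref{eq:TV}, the integral of $u^n$ against $\nu_n$ over $\Lambda$ equals, up to $o(1)$, the integral of $\frac\lambda{1+\lambda\tau}\bar w(x)$ against $\cY^n(\alpha u^n)$ over $\Lambda\times(0,\infty)$. Since $\cY^n(\alpha u^n)\le\cY^n(\alpha)$, Lemma \ref{le:env}(a) shows that no mass escapes to $\tau=0$ or $\tau=\infty$. Together with the tightness of $\nu_n$, this gives \eqref{eq:nulimit}. Choosing $u^n=\varphi$ yields $\nu=\gamma\lambda^\beta\bar w\,\Leb$, which identifies $\bar w$. Finally, $k(w_n,1)_n=(f_n,1)_n-\nu_n(\R^d)$.
\end{proof}

\subsubsection{From resolvents to semigroups}
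\begin{proposition}\label{pr:semigroup}
Let $u^n:\Z^d\to[0,1]$ satisfy $\cY^n(\alpha u^n)\to u_0$, and let $\rho=\rho[u_0]$. For every $\Lambda$ and every compact interval $I\subset(0,\infty)$,
\[
\frac1{n^d}\sum_{x\in n\Lambda}\ \sup_{t\in I}\big|P^n_tu^n(x)-\rho_t(x/n)\big|\longrightarrow0\ .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: Laplace transforms.} Let $f_n\to f$ be as in Proposition \ref{pr:resolvent}. By \eqref{eq:laplace},
\[
\Big|\int_0^\infty\lambda e^{-\lambda t}(f_n,P^n_tu^n)_n\,\dd t-\langle\nu_n|u^n\rangle\Big|\le k(w_n,1)_n\ .
\]
Let $n\to\infty$ and then $k\to0$, and compare \eqref{eq:nulimit} with the formula \eqref{eq:rhohat} for the Laplace transform of $\rho$. We get
\begin{equation}\label{eq:LT}
\int_0^\infty e^{-\lambda t}(f_n,P^n_tu^n)_n\,\dd t\longrightarrow\int_0^\infty e^{-\lambda t}\int f\rho_t\,\dd x\,\dd t\ ,\qquad\lambda>0\ .
\end{equation}

\smallskip\noindent\emph{Step 2: truncated data.} Suppose that $u^n$ is supported in $\mathcal S_K:=\{y:|y|\le Kn,\ \tau_y\le K\}$. Set
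\[
\|v\|_*^2:=n^{2-d}\theta_n^{-1}\sum_x\alpha_xv(x)^2\ ,\qquad\cQ(v):=\|v\|_*^2+n^{2-d}\cE(v)\ .
\]
By Lemma \ref{le:env}(a), $\|u^n\|_*$ is bounded. The semigroup $P^n_t$ is self-adjoint for $\|\cdot\|_*$, with Dirichlet form $n^{2-d}\cE$. The spectral theorem therefore gives $\int_I\cQ(\partial_tP^n_tu^n)\,\dd t\le C$. For $\eps>0$, let
\[
v(x):=\sup\big\{|P^n_tu^n(x)-P^n_{t'}u^n(x)|:\ t,t'\in I,\ |t-t'|\le\eps\big\}\in[0,1]\ .
\]
Cauchy--Schwarz in time, applied at each site and on each edge, gives $\cQ(v)\le C\eps$.

Take $f_n=\one_{n\Lambda}$ and $\lambda=1$, and test the equation for $w_n$ against $v$. (To stay in the form domain, first restrict the supremum to finitely many times, then use monotone convergence.) This gives
\[
(f_n,v)_n\le k(w_n,1)_n+\cQ(w_n)^{1/2}\cQ(v)^{1/2}\ .
\]
By \eqref{eq:apriori} and \eqref{eq:wlimit}, the upper limit is at most $Ck+C(\eps/k)^{1/2}$, with $C$ independent of $k$ and $\eps$. Choosing $k=\eps^{1/3}$,
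\begin{equation}\label{eq:modulus}
\limsup_n\,(\one_{n\Lambda},v)_n\le C\eps^{1/3}\ .
\end{equation}
Thus, for every weakly convergent $f_n$ as in Step 1, the bounded functions $t\mapsto(f_n,P^n_tu^n)_n$ are asymptotically equicontinuous on compact subsets of $(0,\infty)$. By \eqref{eq:LT}, they converge to $\int f\rho_t$ for every $t>0$. Apply this, along subsequences, to the indicators of the subsets of $n\Lambda$ where $P^n_tu^n-\rho_t$ is positive, respectively negative. We obtain $P^n_tu^n\to\rho_t$ in $L^1(\Lambda)$ for each $t>0$. Together with \eqref{eq:modulus}, this proves the claim.

\smallskip\noindent\emph{Step 3: general data.} Let $\chi_K$ be the indicator of $[-K,K]^d\times(0,K]$. Step 2 applies to $u^n\one_{\mathcal S_K}$ and to $\one_{\mathcal S_K}$, whose limit profiles are $u_0\chi_K$ and $\chi_K$. Moreover,
\[
0\le P^n_tu^n-P^n_t(u^n\one_{\mathcal S_K})\le1-P^n_t\one_{\mathcal S_K}\ ,\qquad0\le\rho[u_0]-\rho[u_0\chi_K]\le1-\rho[\chi_K]\ .
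\]
By Proposition \ref{pr:pde}, $1-\rho[\chi_K]=\rho[1-\chi_K]\to0$ locally uniformly as $K\to\infty$.
\end{proof}

\subsubsection{Conclusion of Part II(a)}
\begin{proof}[Proof of Theorem \ref{th:main}]
(i) We have $\cY^n_0\le\cY^n(\alpha)\to\dd x\,m(\dd\tau)$, which gives the first assertion. A continuous profile is attained by $\eta(x)=\lfloor\alpha_xu_0(x/n,\tau_x)\rfloor$, and continuous profiles are vaguely dense.

(ii) By Part I and the extended continuous mapping theorem, it suffices to treat the means, for deterministic configurations $\alpha u^n$ whose trap fields converge to $u_0$. Proposition \ref{pr:semigroup} then gives the claim for $\cZ^n$.

For $\cY^n$, let $t_n\to t\ge0$, and let the profile $\tilde u$ be a limit point of $\cY^n(\alpha P^n_{t_n}u^n)$. Apply Proposition \ref{pr:semigroup} to both sides of $P^n_{t'}(P^n_{t_n}u^n)=P^n_{t'+t_n}u^n$. This gives
\[
\rho_{t'}[\tilde u]=\rho_{t+t'}[u_0]=\rho_{t'}[u_t]\qquad\text{for all }t'>0\ .
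\]
By Proposition \ref{pr:pde}(ii), $\tilde u=u_t$. Since $t\mapsto u_t$ is vaguely continuous, the convergence is locally uniform on $[0,\infty)$.

(iii) Let $u_0,u_0'$ be independent samples from any two limit laws of $\cY^n_0$. By (ii), almost surely $\rho_t[u_0]=\rho_t[u_0']$ for all rational $t>0$, hence for all $t>0$. Thus $u_0=u_0'$ almost surely, and the two laws are the same point mass.

The last assertion follows from (ii), (iii) and Proposition \ref{pr:pde}(ii), (iii).
\end{proof}

\subsection{Part II(b): proofs of Theorem \ref{th:long} and Corollary \ref{cor:table}}
We use the objects of Part II(a) at scale $M$ in place of $n$. The window $n\Lambda$ is now microscopic, so we need information on individual sites. Given $\lambda,\eps,k>0$, set $p'_M(y):=\bP_y(\zeta<\sT,\ |Y_\zeta-y|\le\eps M)$. Call $y$ \emph{regular} if
\[
p_M(y)\ge\frac{\lambda\tau_y}{1+\lambda\tau_y}-\eps\qquad\text{and}\qquad p'_M(y)\ge\frac1{1+\lambda\tau_y}-\eps\ .
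\]
This notion is translation covariant and does not involve the initial data.

\begin{lemma}\label{le:regular}
For all $\lambda,\eps>0$ there is $k=k(\lambda,\eps)$ such that, as $M\to\infty$:
\begin{enumerate}
\item[(a)] $\Q(\alpha_0>\delta h_M,\ 0\text{ is not regular})=o(\xi_M^{-d})$ for every $\delta>0$;
\item[(b)] if $R_M=o(\xi_M)$, then all sites of $B(0,R_M)$ are regular with probability tending to one.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=[-\eps/4,\eps/4]^d$, and let $f$ be continuous with $\one_\Lambda\le f\le\one_{2\Lambda}$. The corresponding function $w_M$ satisfies $kw_M\le p'_M$ on $M\Lambda$. By the formula for $\bar w$ in \eqref{eq:wlimit}, we can fix $k$ so large that $k\bar w\ge1-\eps/2$ on $\Lambda$.

(a) By Lemma \ref{le:trap}, the number of irregular traps in $M\Lambda$ is a.s.\ $o(N_M)$. Since $\#\cT^\delta_M/N_M$ is bounded in $L^2(\Q)$, the expected number is also $o(N_M)$. Stationarity gives (a).

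(b) We have $\max_{B(0,R_M)}\tau_y\to0$ in probability, so only the condition on $p'_M$ needs proof. Fix a small $\eps'>0$ and let $s=\lfloor\eps'\xi_M\rfloor$. Take a maximal deterministic family of disjoint boxes $B(x,s+1)\subset M\Lambda$. By \eqref{eq:shells}, for all but an a.s.\ vanishing fraction of the centers $x$, we have $kw_M\ge1-3\eps/4$ on some shell $S(x,R)$ with $s/2\le R\le s$. For such $x$, Green's formula and \eqref{eq:rayleigh} give
\[
\min_{B(x,s/2)}p'_M\ge1-\frac{3\eps}4-C\ell_M\sum_{z\in B(x,s)}(kM^{-2}+V_z)\ .
\]
By Karamata's theorem, $\E_\Q[1\wedge\ell_MV_0]\le C\xi_M^{-d}$. So the last term exceeds $\eps/4$ with probability at most $C(\eps')^d$, with $C$ independent of $\eps'$. By stationarity,
\[
\limsup_M\Q\Big(\min_{B(0,s/2)}p'_M<1-\eps\Big)\le C(\eps')^d\ .
\]
Since $R_M\le s/2$ eventually, (b) follows on letting $\eps'\to0$.
\end{proof}

The return probability $t\mapsto P^M_t\one_{\{y\}}(y)$ is non-increasing, by the spectral theorem. Hence \eqref{eq:laplace} yields, for all $u:\Z^d\to[0,1]$, $t\ge0$ and $0\le t'\le1/\lambda$,
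\begin{equation}\label{eq:stay}
|P^M_{t+t'}u(y)-P^M_tu(y)|\le1-P^M_{t'}\one_{\{y\}}(y)\le e\,(1-p_M(y))\ .
\end{equation}

\begin{lemma}\label{le:site}
Fix an environment as in Part II(a). Let $u^M:\Z^d\to[0,1]$ satisfy $\cY^M(\alpha u^M)\to u_0$, and let $\rho=\rho[u_0]$. Let $y=y_M=o(M)$ be eventually regular for all rational $\lambda,\eps>0$, with $k=k(\lambda,\eps)$. Then, locally uniformly in $t>0$,
\[
P^M_tu^M(y)-e^{-t/\tau_y}u^M(y)-\int_0^t\tau_y^{-1}e^{-(t-t')/\tau_y}\rho_{t'}(0)\,\dd t'\longrightarrow0\ .
\]
\end{lemma}
\begin{proof}
We may assume that $\tau_y\to\tau\in[0,\infty]$ and $u^M(y)\to u_*$. Since $c_{xy}\ge1$, Nash's inequality gives $\bP_y(Y_t=z)\le Ct^{-d/2}$. So, apart from an arbitrarily small mass, the law of $Y_\zeta$ is bounded by $CM^{-d}$. Proposition \ref{pr:semigroup} then implies, for compact $I\subset(0,\infty)$,
\begin{equation}\label{eq:spread}
\bE_y\Big[\sup_{t\in I}|P^M_tu^M(Y_\zeta)-\rho_t(Y_\zeta/M)|\,;\ |Y_\zeta-y|\le\eps M\Big]\longrightarrow0\ .
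\end{equation}

Suppose first that $\tau>0$. The events defining $p_M(y)$ and $p'_M(y)$ are disjoint. By regularity, their probabilities are therefore within $\eps$ of $\frac{\lambda\tau_y}{1+\lambda\tau_y}$ and $\frac1{1+\lambda\tau_y}$. Use \eqref{eq:laplace}, the Markov property at $\zeta$ and \eqref{eq:spread}, and then let $\eps\to0$. For rational $\lambda$, we get
\[
\int_0^\infty e^{-\lambda t}P^M_tu^M(y)\,\dd t\longrightarrow\frac{\tau u_*+\int_0^\infty e^{-\lambda t}\rho_t(0)\,\dd t}{1+\lambda\tau}\ ,
\]
to be read as $u_*/\lambda$ if $\tau=\infty$. This is the Laplace transform of the asserted limit. By \eqref{eq:stay} with $\lambda$ large, the functions $t\mapsto P^M_tu^M(y)$ are asymptotically equicontinuous, and the claim follows.

Suppose now that $\tau=0$. We must show that $P^M_tu^M(y)\to\rho_t(0)$. Let $A:=\theta_M^{-1}\int_0^\zeta\alpha_{Y_{t'}}\dd t'$. Given $Y$ and $\zeta$, the event $\{\zeta<\sT\}$ has probability $e^{-\lambda A}$. Hence
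\[
\bP_y\big(A\le\lambda^{-1/2},\ |Y_\zeta-y|\le\eps M\big)\ge p'_M(y)-e^{-\sqrt\lambda}\ge1-\eps-e^{-\sqrt\lambda}-o(1)\ .
\]
On this event, and for $t>\lambda^{-1/2}$, the conditional expectation of $u^M(X_{t\theta_M})$ given the path of $Y$ up to $\zeta$ is $P^M_{t-A}u^M(Y_\zeta)$. We conclude by \eqref{eq:spread} and the continuity of $\rho$, letting $\eps\to0$ and $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:long}]
By Part I, it suffices to treat the means given $(\alpha,\eta_0)$. Let $\Lambda$ contain the support of $f$. Call $y\in n\Lambda$ an \emph{atom} if $\alpha_y>\delta b(n^d)$. By Karamata's theorem, the other sites contribute $O(\delta^{1-\beta})$ to $\cW^n(\Lambda)$ in expectation. So for $\cX^n$ only the atoms matter. Their number is tight, and we show in Appendix \ref{app:env} that
\begin{equation}\label{eq:PPP}
\sum_{y\text{ atom}}\delta_{(y/n,\ \alpha_y/b(n^d),\ g_y)}\Longrightarrow\sum_{i:\,x_i\in\Lambda,\,v_i>\delta}\delta_{(x_i,v_i,g_i)}\ .
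\end{equation}
Let $M_*:=\lceil(n^d\ell_n)^{1/2}\rceil$. Then $h_{M_*}\sim b(n^d)$, $\theta_{M_*}\sim\Theta_n$ and $\xi_{M_*}\asymp n$.

(i) Take $M=M_*$. By Lemma \ref{le:regular}(a), all atoms are regular with probability tending to one. By \eqref{eq:stay}, the mean frequency at a regular site $y$ changes by at most $e\big(\eps+(1+\lambda\tau_y)^{-1}\big)$ up to time $\theta_M/\lambda$. By \eqref{eq:PPP}, the maximum of $1/\tau_y$ over the atoms is tight. Let $\lambda\to\infty$ and $\eps\to0$.

(ii) It suffices to find, within any subsequence, a further one along which the claim holds. We may thus assume that $M$ is increasing and that $M/M_*$ has a limit in $[0,\infty]$. We may also assume that the countably many limits in probability used below, including that of $\cY^M(\eta_0)$, hold almost surely.

By Lemma \ref{le:regular}(b) with $R_M=1$ and stationarity, the fraction of sites in $n\Lambda$ that are irregular or have $\tau_y>\eps$ vanishes, for all rational $\lambda,\eps$. A diagonal argument and Lemma \ref{le:site} give the claim for $\cZ^n$.

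If $\lim M/M_*\in(0,\infty)$, all atoms are eventually regular, by Lemma \ref{le:regular}(a). If $M/M_*\to\infty$, the same follows from Lemma \ref{le:regular}(b). In both cases Lemma \ref{le:site} gives the claim for $\cX^n$. If $M/M_*\to0$, then $\theta_M=o(\Theta_n)$, and $\tau_y\to\infty$ in probability on the atoms, by \eqref{eq:PPP}. The claim then follows from (i) and the bound $|\bar\eta_t(y)-\eta_0(y)|\le\alpha_y\,t/\tau_y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:table}]
By Part I and Lemma \ref{le:env}(a), $\cY^n_0$ converges to the profile $\rho_0(x)$. Theorem \ref{th:main} thus applies for $t>0$.

To include $t=0$, suppose that $X$ moves by $\eps n$ before time $\theta_n/\lambda$. Then either $Y$ moves by $\eps n$ before $\zeta$, or the clock at $\zeta$ is at most $\theta_n/\lambda$. The latter event has probability at most $e\,\bP_x(\zeta<\sT)$. By \eqref{eq:Q2} and \eqref{eq:wlimit},
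\[
\limsup_n\ \sup_{t\le1/\lambda}\big(\one_{n\Lambda},|P^n_t\rho_0-\rho_0|\big)_n\le C\Big(\sup_{|x-x'|\le\eps}|\rho_0(x)-\rho_0(x')|+\frac1{k\eps^2}+\frac k{k+\gamma\lambda^\beta}\Big)\ .
\]
The right-hand side vanishes as $\lambda\to\infty$, $k\to\infty$ and $\eps\to0$, in this order. With Part I, this proves the first assertion. Together with Theorem \ref{th:long}(i), it gives the first two rows of the table.

If $\vartheta_n\gg\theta_n$, write $\vartheta_n=t_n\theta_M$ with $M/n\to\infty$ and $t_n$ converging to a positive limit. In the fourth row take $M=M_*$. Along a subsequence, $\rho_0(M\cdot/n)$ converges weakly-$*$ to some $\rho_\infty$. The proof of Lemma \ref{le:env}(a) allows deterministic weights (see the end of Appendix \ref{app:env}). With Part I, it shows that $\cY^M(\eta_0)$ converges in probability to the profile $\rho_\infty(x)$. The average of $\rho_\infty$ over every centered Euclidean ball is $\bar\rho$, and the resolvent kernel in \eqref{eq:rhohat} is radial. Hence $\rho_t(0)=\bar\rho$ for all $t>0$. Finally, $\eta_0(y)/\alpha_y-\rho_0(y/n)\to0$ in probability on the atoms. The last three rows now follow from Theorem \ref{th:long} and \eqref{eq:PPP}.
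\end{proof}

\subsection{Part II(c): proof of Theorem \ref{th:one}}
By the ergodic theorem, $\mathcal R_n:=n^{-1}\sum_xc_{x,x+1}^{-1}\delta_{x/n}\to\sigma^{-1}\Leb$. In particular, the walk is recurrent and does not explode. By Part I and Skorokhod's representation theorem, it suffices to treat the means for deterministic sequences satisfying
\[
\mathcal R_n\to\sigma^{-1}\Leb\ ,\qquad\cW^n\to\cW\ ,\qquad u^n\cW^n\to u_0\cW\ ,\qquad0\le u^n\le1\ ,
\]
where $\cW$ has full support and no atoms at the integers. We use standard facts on one-dimensional diffusions \cite{IM}. The semigroup $\cP^\cW_t$ is conservative, and $\cP^\cW_tu_0(x)$ is continuous on $(0,\infty)\times\R$. Moreover, $U:=\int_0^\infty\lambda e^{-\lambda t}\cP^\cW_tu_0\,\dd t$ solves
\begin{equation}\label{eq:ode}
\sigma U''=\lambda(U-u_0)\,\cW\ .
\end{equation}
Bounded continuous solutions of \eqref{eq:ode} are unique. Indeed, the absolute value of the difference of two of them is convex and bounded, hence constant, and the equation forces this constant to vanish.

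\smallskip\noindent\emph{Resolvents.} Let $U_n:=\int_0^\infty\lambda e^{-\lambda t}P^n_tu^n\,\dd t$ and $J_n(x):=n\,c_{x,x+1}(U_n(x+1)-U_n(x))$. The increments of $U_n$ are given by the measure $J_n\mathcal R_n$, and those of $J_n$ by $\lambda(U_n-u^n)\cW^n$. So the $J_n$ have locally bounded variation, uniformly in $n$. Since $0\le U_n\le1$, they are also locally bounded. As $c_{xy}\ge1$, the $U_n$ are locally equi-Lipschitz. By the theorems of Helly and Arzel\`a--Ascoli, limit points exist, and they solve \eqref{eq:ode}. Hence $U_n\to U$ locally uniformly.

\smallskip\noindent\emph{The density field.} Let $f\in\cC_c^+$ with $f\le1$. Let $U_n^f$ and $U^f$ be the functions above with $f$ in place of $u^n$ and $u_0$. The semigroup $P^n_t$ is a contraction of $L^1(\cW^n)$ and preserves integrals. Therefore
\[
\|P^n_tf-f\|_{L^1(\cW^n)}\le(2+\lambda t)\,\|U^f_n-f\|_{L^1(\cW^n)}=2(2+\lambda t)\int(f-U_n^f)_+\,\dd\cW^n\ .
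\]
The last integral converges to $\int(f-U^f)_+\dd\cW$, which vanishes as $\lambda\to\infty$. By symmetry, the functions $t\mapsto\int fP^n_tu^n\,\dd\cW^n$ are thus asymptotically equicontinuous on $[0,\infty)$. Their Laplace transforms converge, so they converge locally uniformly to $\int f\rho_t\,\dd\cW$.

\smallskip\noindent\emph{The frequency field.} Let $\chi_K:=\one_{[-K,K]}$ with $K\in\N$, and let $t_n\to t>0$. The spectral theorem gives $n\,\cE(P^n_{t_n}(u^n\chi_K))\le C$. So these functions are equi-H\"older with exponent $1/2$. By the previous step, any locally uniform limit agrees $\cW$-a.e.\ with $\cP^\cW_t(u_0\chi_K)$, and hence everywhere. Finally,
\[
0\le P^n_{t_n}(u^n(1-\chi_K))\le1-P^n_{t_n}\chi_K\longrightarrow1-\cP^\cW_t\chi_K\ ,
\]
and the right-hand side decreases to zero as $K\to\infty$, locally uniformly by Dini's theorem. Thus $P^n_tu^n\to\rho_t$ locally uniformly on $(0,\infty)\times\R$, which completes the proof.\qed

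\appendix
\section{Estimates on the environment}\label{app:env}
\subsection{Resistances}
For $d\ge3$, uniformly in $\alpha$ and $y$,
\begin{equation}\label{eq:r3}
0\le g_y-r_s(y)\le C\sqrt{e_s}\ .
\end{equation}
To see this, let $R'>s$ and $v:=G_{y,R'}(\cdot,y)$. Then $\cE(v)=r_{R'}(y)\le C$, and Sobolev's inequality gives $\sum_{B(y,s+1)}v^2\le Cs^2$. Lemma \ref{le:shell} with $\bar v=0$ provides $R\le s$ such that $r_{R'}(y)-r_R(y)=H_{y,R}v\le C\sqrt{e_s}$. Use $r_R\le r_s$ and let $R'\to\infty$.

For $d=2$, almost surely and uniformly in the value assigned to $\alpha_0$,
\begin{equation}\label{eq:r2}
r_R(0)/\log R\longrightarrow1/(2\pi\sigma)\ .
\end{equation}
Estimates of this kind are due to \v Cern\'y \cite{Ce}; we include a short proof. Let $\pi_t(x):=\bP_0(Y_t=x)$, and let $\pi^R_t$ be the same kernel for the walk killed outside $B(0,R)$. Nash's inequality gives $\pi_t\le C/t$, and the spectral theorem then gives $\cE(\pi_t)\le C/t^2$. The densities $t\,\pi_t(\lfloor\sqrt t\,\cdot\rfloor)$ are thus bounded and precompact in $L^2_{\rm loc}$. By Proposition \ref{pr:QIP}, they converge in $L^1$ and in $L^2$ to the Gaussian density. Since $\pi_{2t}(0)=\|\pi_t\|_2^2$, we get $t\,\pi_t(0)\to1/(4\pi\sigma)$.

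Next, $\|\pi_t-\pi^R_t\|_2^2\le Ct^{-1}\bP_0(\sup_{t'\le t}|Y_{t'}|\ge R)$. So $t\,\pi_t^R(0)$ has the same limit when $t\to\infty$ and $t/R^2\to0$. Also $\pi^R_t(0)\le1\wedge C/t$. The Dirichlet eigenvalue of the box is at least $R^{-2}/C$, so $\int_{R^2}^\infty\pi^R_t(0)\,\dd t\le C$. Integrating in $t$ gives \eqref{eq:r2}.

For the uniformity, let $r_R^*$ be the resistance after short-circuiting the origin with its neighbors. It does not depend on $\alpha_0$, and Thomson's principle gives $r_R^*\le r_R(0)\le r_R^*+1$.

\subsection{Capacities}
Call an edge \emph{heavy} if one of its endpoints has weight larger than $K_0$. Let $\cC_x$ be the cluster of heavy edges containing $x$, and $D_x:=\max_{z\in\cC_x}|z-x|$. By a Peierls argument, we can fix $K_0$ so that $D_x$ has an exponential tail. This remains true given $\alpha_y>u$, uniformly in $x$, $y$ and $u\ge K_0$. Indeed, the clusters then have the same law as given the fixed event $\{\alpha_y>K_0\}$.

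Let $\varphi:=\one_{\{y\}}$ if $d\ge3$, and $\varphi(x):=\big(1-\log(1+|x-y|)/\log(R/2)\big)_+$ if $d=2$. The function $\tilde\varphi(x):=\max_{\cC_x}\varphi$ equals one at $y$. It varies only across edges of conductance at most $K_0^{2a}$. If $D_x\le R/2$ on $B(y,2R)$, it vanishes outside $B(y,R)$, and Dirichlet's principle gives
\begin{equation}\label{eq:cap}
\frac1{r_R(y)}\le\cE(\tilde\varphi)\le\begin{cases}C(1+D_y)^d&\text{if }d\ge3\ ,\\[1mm]\dfrac{C}{(\log R)^2}\displaystyle\sum_{x\in B(y,2R)}\frac{(1+D_x)^4}{(1+|x-y|)^2}&\text{if }d=2\ .\end{cases}
\end{equation}
For $d=2$ we used $|\tilde\varphi(x)-\varphi(x)|\le C(1+D_x)^2/((1+|x-y|)\log R)$. In particular, $1/g_*$ has all moments.

Take $R=\sqrt{\xi_n}$. Let $Q_y$ be $\ell_n$ times the right-hand side of \eqref{eq:cap}, with each $D_x$ replaced by $D_x\wedge R$. It depends only on the weights within distance $\xi_n$ of $y$, for large $n$. By Minkowski's inequality, all its moments given $\alpha_y>\delta h_n$ are bounded, uniformly in $n$ and $\delta$ with $\delta h_n\ge K_0$. By Borel--Cantelli, almost surely $q_y\le Q_y$ for all $y\in n\Lambda$ and all large $n$.

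\subsection{Proof of Lemma \ref{le:env}}
Let $Z_y:=\Psi_y\one_{\{\alpha_y>\delta h_n\}}$, where $\Psi_y$ depends only on the weights within distance $3\xi_n$ of $y$. Assume that $\E_\Q[\Psi_y^8\,|\,\alpha_y>\delta h_n]$ is bounded. Then
\begin{equation}\label{eq:fourth}
\E_\Q\Big[\Big(\frac1N\sum_{y\in n\Lambda}(Z_y-\E_\Q Z_y)\Big)^4\Big]\le\frac C{N^2}\ .
\end{equation}
Indeed, cut $n\Lambda$ into $O(N)$ blocks of side about $\xi_n$. If a block contains $J$ traps, the sum over this block satisfies $(\sum Z_y)^4\le J^3\sum Z_y^4$. Given that $y$ is a trap, $J-1$ is binomial with bounded mean. So the block sums have bounded fourth moments, by Cauchy--Schwarz. They split into a bounded number of families of independent variables, and \eqref{eq:fourth} follows.

The bound \eqref{eq:fourth} also holds for $Z_y=(\alpha_y/h_n)\one_{\{\alpha_y\le\delta h_n\}}$. These variables are independent and bounded, and $\E_\Q Z_y\sim\frac\beta{1-\beta}\delta^{1-\beta}Nn^{-d}$ by Karamata's theorem.

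Since $\sum_jN_{2^j}^{-2}<\infty$, also for $d=2$, such averages are a.s.\ asymptotic to their means along $n=2^j$. We apply this to countably many parameters.

The last choice of $Z_y$ gives (b), and $\Psi_y=Q_y^2$ gives (c). For (d), a given trap has another site of weight above $\delta h_n$ within distance $2s$ with probability at most $C\eps^d\delta^{-\beta}$. The condition on the resistances eventually always holds if $d\ge3$, by \eqref{eq:r3}. If $d=2$, it is a local condition, and by \eqref{eq:r2} it fails with vanishing probability, even with $\eps/2$ as the tolerance.

For (a), take $\Psi_y=\phi(y/n,\alpha_y/h_n,g_y)$ with $\phi$ bounded and Lipschitz. If $d\ge3$, first replace $g_y$ by $r_{\sqrt{\xi_n}}(y)$, using \eqref{eq:r3}. We obtain the weak convergence
\begin{equation}\label{eq:marks}
\frac1N\sum_{y\in\cT_n^\delta}\delta_{(y/n,\ \alpha_y/h_n,\ g_y)}\longrightarrow\one_\Lambda\,\dd x\otimes\one_{\{v>\delta\}}\,\beta v^{-1-\beta}\dd v\otimes{\rm Law}(g_*)\ .
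\end{equation}

To pass from powers of two to all $n$, we may assume that $n/\tilde n\to\kappa\in[1/2,1]$. Then $\xi_n=\xi_{\tilde n}$, $\ell_n/\ell_{\tilde n}\to1$, $h_n/h_{\tilde n}\to\kappa^{2/\beta}$ and $N_n/N_{\tilde n}\to\kappa^{d-2}$. The statements at scale $n$ follow from those at scale $\tilde n$, with rational parameters close to $\kappa\Lambda$ and $\kappa^{2/\beta}\delta$. The limit in \eqref{eq:marks} is unchanged, because $\kappa^{2-d}\kappa^d\kappa^{-2}=1$.

In (a), a site with $\alpha_y/h_n=v$ has mass $N^{-1}\lambda v/(1+\lambda vg_y)\le N^{-1}\min(\lambda v,Cq_y)$. By (b), the sites with $v\le\delta$ are negligible as $\delta\to0$. By (c), the weights $\lambda v/(1+\lambda vg_y)$ are uniformly integrable over the traps. Thus (a) follows from \eqref{eq:marks} and the substitution $\tau=vg$, which turns $v\cdot\beta v^{-1-\beta}\dd v$ into $\beta g^{\beta-1}\tau^{-\beta}\dd\tau$.\qed

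\smallskip
Two complements were used in Part II(b). First, \eqref{eq:fourth} is unaffected if $\Psi_y$ is multiplied by deterministic weights $u^n(y)\in[0,1]$. If these converge weakly-$*$ to $\rho_\infty$, the same proof shows that $\cY^n(\alpha u^n)$ converges in probability to the profile $\rho_\infty(x)$.

Second, \eqref{eq:PPP} without the marks $g_y$ is the Poisson limit for i.i.d.\ extremes, and for $d=2$ the marks are constant. For $d\ge3$, \eqref{eq:r3} lets us replace $g_y$ by $r_s(y)$ with $s$ large and fixed. The mutual distances of the atoms diverge in probability. Given their positions and weights, the other weights within distance $s$ of them are asymptotically i.i.d.\ with the law of $\alpha_0$. Letting $n\to\infty$ and then $s\to\infty$ gives independent marks with the law of $g_*$.

\section{Proof of Proposition \ref{pr:pde}}\label{app:pde}
Let $\rho$ be bounded, and let $u$ be given by \eqref{eq:duhamel}. Then $|u_t-u_0|\le C(1\wedge t/\tau)$. So $\int(u_t-u_0)\,\dd m$ is continuous in $t$ and is $O(t^{1-\beta})$. Denoting Laplace transforms in time by a hat, we have $\lambda\hat u-u_0=(\lambda\hat\rho-u_0)/(1+\lambda\tau)$. Hence $\rho$ is a solution if and only if, for all $\lambda>0$,
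\begin{equation}\label{eq:rhohat}
\hat\rho(\lambda)=(\gamma\lambda^\beta-\sigma\Delta)^{-1}\int_0^\infty\frac{u_0(\cdot,\tau)}{1+\lambda\tau}\,m(\dd\tau)\ .
\end{equation}
This gives uniqueness and linearity.

For $|\arg z|\le3\pi/4$, the kernel of $(z-\sigma\Delta)^{-1}$ has $L^1$ norm at most $C/|z|$, and $|1+z\tau|\ge(1+|z|\tau)/C$. The right-hand side of \eqref{eq:rhohat} therefore extends analytically to this sector. It takes values in the bounded uniformly continuous functions, and its norm is at most $C/|\lambda|$. Such a function is the Laplace transform of the bounded analytic function
\[
\rho_t=\frac1{2\pi i}\int e^{\lambda t}\hat\rho(\lambda)\,\dd\lambda\ ,\qquad t>0\ ,
\]
where the contour consists of the rays $\arg\lambda=\pm2\pi/3$, $|\lambda|\ge1/t$, joined by an arc to the right of the origin; see \cite[Thm.\ 2.6.1]{ABHN}. This gives existence.

Since $(\gamma\lambda^\beta-\sigma\Delta)^{-1}=\int_0^\infty e^{-t\gamma\lambda^\beta}e^{t\sigma\Delta}\dd t$, the function \eqref{eq:rhohat} is completely monotone in $\lambda$. Thus $\rho\ge0$, and $\rho\le1$ because $\rho[1]=1$. The identity $\rho_{t'}[u_t]=\rho_{t+t'}[u_0]$ follows from uniqueness, since a time shift of a solution is a solution. If $u_0^K\downarrow0$, then $\rho[u_0^K]\downarrow0$ pointwise, by dominated convergence in the contour integral. The convergence is locally uniform by Dini's theorem. This proves (i).

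By \eqref{eq:rhohat}, $\rho$ determines the Stieltjes transform of $\tau\mapsto\tau^{-\beta}\int\varphi(x)u_0(x,\tau)\,\dd x$, for every test function $\varphi$. The Stieltjes transform is injective, which proves (ii).

If $u_0=\rho_0(x)$, then \eqref{eq:rhohat} reads $\lambda^\beta\hat\rho-\lambda^{\beta-1}\rho_0=(\sigma/\gamma)\Delta\hat\rho$. This is the Laplace transform of the FKE, and (iii) follows.\qed

\end{document}
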